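# Small Dense Configurations in 3-uniform Hypergraphs, with a Power Saving

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that for every $\ell$ there is an $\varepsilon>0$ such that a large 3-uniform hypergraph with $n$ vertices and $n^{2-\varepsilon}$ edges has $\ell$ edges on at most $\ell+0.96\log_2\ell+O(1)$ vertices. The best previous bound with a power saving, due to Janzer, Methuku, Milojević and Sudakov, was $\ell+\lfloor\log_2\ell\rfloor+38$. It follows that the theorem of Sárközy and Selkow holds with a power saving for all large $\ell$. No regularity lemma is used.

## 1. Introduction

A *$(v,\ell)$ configuration* is a 3-uniform hypergraph with at most $v$ vertices and at least $\ell$ edges. We study the function
$$f(n,v,\ell)=\max\{e(H_n^3): H_n^3\text{ contains no }(v,\ell)\text{ configuration}\},$$
where $H_n^3$ ranges over the 3-uniform hypergraphs on $n$ vertices. Two conjectures guide the work on it.

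**Conjecture 1.1** (Brown, Erdős and Sós [1]). *For every $\ell\ge3$, $f(n,\ell+3,\ell)=o(n^2)$.*

**Conjecture 1.2** (Gowers and Long [5]). *For every $\ell\ge3$ there is an $\varepsilon>0$ such that $f(n,\ell+4,\ell)=O(n^{2-\varepsilon})$.*

Ruzsa and Szemerédi [8] proved the case $\ell=3$ of Conjecture 1.1 and showed that it admits no power saving. For general $\ell$ the known results need more vertices.

**Theorem 1.3** (Sárközy and Selkow [9]). *For every $\ell\ge 3$, $f(n,\ell+\lfloor\log_2\ell\rfloor+2,\ell)=o(n^2)$.*

In their paper on small cores, Solymosi and Solymosi [11] saved one vertex for $\ell=10$ by using the hypergraph removal lemma. Conlon, Gishboliner, Levanzov and Shapira [2] developed this idea and reached $\ell+O(\log\ell/\log\log\ell)$ vertices. These proofs give bounds that are barely below $n^2$. The number of vertices needed for a power saving was asked for in [2] and [10], and the best answer so far is the following.

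**Theorem 1.4** (Janzer, Methuku, Milojević and Sudakov [7]). *For every $\ell\ge3$ there is an $\varepsilon>0$ such that $f(n,\ell+\lfloor\log_2\ell\rfloor+38,\ell)=O(n^{2-\varepsilon})$.*

Our main result goes below $\log_2\ell$.

**Theorem 1.5.** *There is an absolute constant $C$ such that for every $\ell\ge3$ there is an $\varepsilon>0$ with*
$$f\big(n,\ \ell+\lceil4\log_{18}\ell\rceil+C,\ \ell\big)=O(n^{2-\varepsilon}).$$

Since $4\log_{18}\ell<0.96\log_2\ell$, this implies both Theorem 1.3 and Theorem 1.4 for all large $\ell$. It falls well short of the two conjectures, and we settle neither of them.

The *deficiency* of a hypergraph is its number of vertices minus its number of edges. The base 2 in Theorem 1.4 comes from the Cauchy–Schwarz inequality, which glues two copies of a configuration at the cost of one unit of deficiency. Four units give 16 copies in this way. We obtain 18. Our configuration is also made of two equal halves, but the number of glued pairs guaranteed by Cauchy–Schwarz is smaller than the number of degenerate ones. We therefore delete the degenerate pairs first. We then replace two of the resulting matrices by positive semidefinite matrices of low rank, and apply the Schur product theorem.

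Several ingredients are borrowed. Gluing along sets of small deficiency, the sunflower alternative and the deletion of degree one vertices come from [7], which builds on [2]. Lemmas 2.1 and 2.2 are versions of arguments given there. The calculus of strong sets is familiar from Hrushovski's constructions [6]. Conlon, Fox, Sudakov and Zhao [3] showed that a bound on 4-cycles allows one to count in sparse graphs. The removal of bounded factors by repeated Cauchy–Schwarz is standard since Gowers [4].

**Standing assumptions.** Put $C_0=2^{700}$ and $C=2^{710}$. We do not optimize these constants. The theorem is trivial for $\ell\le C/2$, so fix $\ell>C/2>400C_0$ and put $D=\lceil4\log_{18}\ell\rceil+C$.

Suppose that the theorem fails for $\ell$. Then there is a sequence of hypergraphs $H=H_n^3$, with $n\to\infty$, that have $n^{2-o(1)}$ edges and no $(\ell+D,\ell)$ configuration. No pair of vertices lies in $\ell$ edges. So, at the cost of a constant factor, we may assume that $H$ is tripartite and *linear*, meaning that two edges share at most one vertex.

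We write $V=V(H)$. Constants implied by $O$ and $\ll$ depend only on $\ell$. Norms, inner products and operators on powers of $V$ are taken with respect to the uniform probability measure.

## 2. Very small configurations (4 to 16 edges)

### 2.1. Deficiency

For a hypergraph $F$ and $U\subseteq V(F)$, put $\Delta(U)=|U|-e(F[U])$ and $\Delta(F)=\Delta(V(F))$. This function is submodular:
$$\Delta(U\cup X)+\Delta(U\cap X)\le\Delta(U)+\Delta(X).\tag{1}$$
A set $X\subseteq V(F)$ is

- *strong* if $\Delta(U)\ge\Delta(X)$ for all $U\supseteq X$;
- *closed* if $\Delta(U)>\Delta(X)$ for all $U\supsetneq X$;
- *spanning* if $\Delta(U)\ge\Delta(F)$ for all $U\supseteq X$;
- a *hyperplane* if it is closed and $\Delta(X)=\Delta(F)-1$.

We call $F$ *positive* if $\Delta(U)\ge1$ for all nonempty $U$.

If $X$ is strong, then (1) gives $\Delta(U)\ge\Delta(U\cap X)$ for every $U$. The inequality is strict if $X$ is closed and $U\not\subseteq X$. In particular, a strong subset of a strong set is strong.

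If $F$ is obtained by gluing $F_1$ and $F_2$ along a common induced subgraph on $X$, then
$$\Delta(U)=\Delta(U\cap F_1)+\Delta(U\cap F_2)-\Delta(U\cap X).\tag{2}$$
Hence if $X$ is strong (closed) in $F_2$, then $F_1$ is strong (closed) in $F$. If moreover $F_1$ and $F_2$ are positive, then so is $F$.

### 2.2. Counting extensions

An edge is *pendant* if it has a vertex of degree one. We call $F$ *tame* if one of the following holds.

(a) $F$ has at most $C_0$ vertices and at most $C_0$ edges.

(b) $F$ is positive, $\Delta(F)\le D$, $16\Delta(F)\le e(F)\le\ell/20$, and at least $3/4$ of its edges are pendant.

An *embedding* is an injective homomorphism into $H$. We call $F$ *common* if it has at least $n^{\Delta(F)-o(1)}$ embeddings.

**Lemma 2.1.** *Let $F$ be tame, and suppose that $\Delta(U)\ge k$ for all $U\supseteq X$. Then any map $X\to V$ extends to $O(n^{\Delta(F)-k})$ embeddings of $F$.*

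*Proof.* First let $k=\Delta(F)$, and suppose that the number of extensions exceeds a large constant. Partition $V$ at random into classes indexed by $V(F)$, and keep the extensions that respect the classes. The Erdős–Rado sunflower lemma gives $\ell$ of them that agree on some $U$ with $X\subseteq U\subsetneq V(F)$, and are otherwise disjoint.

Put $q=e(F)-e(F[U])$. Since $\Delta(U)\ge\Delta(F)$, we have $q\ge1$. The union of $m$ of these copies has $e(F[U])+mq$ edges and deficiency
$$\Delta(F)-(m-1)(\Delta(U)-\Delta(F))\le\Delta(F).$$
Take the least $m$ that gives at least $\ell$ edges. The surplus over $\ell$ is less than $q$. In case (a) the union has at most $\ell+2C_0$ vertices, a contradiction.

In case (b) we have $m\ge20$. Mark a vertex of degree one in each pendant edge of $F$. There are three possibilities.

1. At least $e(F)/8$ marked vertices are isolated vertices of $F[U]$. Then $\Delta(U)\ge e(F)/8\ge\Delta(F)+e(F)/16$. The union has at most $\ell+q+\Delta(F)-19e(F)/16\le\ell+D$ vertices.
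2. At least $e(F)/8$ marked vertices lie outside $U$. Then the union has at least $20e(F)/8\ge q$ pendant edges.
3. At least $e(F)/2$ pendant edges lie inside $U$. These remain pendant in the union, and $q\le e(F)/2$.

In the last two cases we remove the surplus by deleting pendant edges with their marked vertices, which preserves the deficiency. Each case gives an $(\ell+D,\ell)$ configuration, a contradiction.

For $k<\Delta(F)$ we use downward induction. If no superset of $X$ has deficiency $k$, apply the case $k+1$. Otherwise, by (1), there is a largest such superset, and it misses some vertex $y$. Apply the case $k+1$ to $X\cup\{y\}$ for each of the $n$ images of $y$. ∎

In particular, a map on a hyperplane of a tame $F$ has $O(n)$ extensions, and only $O(1)$ if the image of one more vertex is prescribed. So each extension meets only $O(1)$ others outside the hyperplane. We use these facts without further reference.

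**Lemma 2.2.** *Let $F$ be tame and common, and let $X$ be a hyperplane containing no edge. For fixed $m$, the union of $m$ copies of $F$ glued along $X$ is common.*

*Proof.* A map on $X$ has $n^{1-o(1)}$ extensions on average, and always $O(n)$. So $n^{|X|-o(1)}$ maps have $n^{1-o(1)}$ extensions. For each of them, choose greedily $m$ extensions that are disjoint outside $X$. This gives $n^{|X|+m-o(1)}$ embeddings. ∎

### 2.3. Ladders

Write $vx$ for the third vertex of the edge of $H$ through $v$ and $x$, if there is one. We let $v$ act on tuples coordinatewise. A function evaluated at an undefined expression is taken to be zero.

**Lemma 2.3.** *Let $k\in\{2,4\}$. For $w,w'\in V^k$, the number of sequences $(v_1,\dots,v_k)$ with $v_k\cdots v_1w=w'$ can be written as $\kappa(w,w')+\kappa'(w,w')$, where $\kappa,\kappa'\ge0$, $\kappa=O(1)$ and $\sum\kappa'=O(n^{2k-1})$.*

*Proof.* The *ladder* has the edges $\{x_{i,j-1},v_j,x_{i,j}\}$ for $1\le i,j\le k$. Its deficiency is $2k$.

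Its $2k$ ends $x_{i,0},x_{i,k}$ form a spanning set. To see this, let $U$ contain them. If $U$ misses some $v_j$, then each of the $k$ paths has at most as many edges in $U$ as inner vertices $x_{i,j}$ in $U$. Otherwise each path has at most one extra edge, and the $k$ vertices $v_j$ compensate for these.

Let $\kappa$ count the sequences that give embeddings of the ladder. Lemma 2.1 gives $\kappa=O(1)$. By linearity, only $O(n^{2k-1})$ choices of $(w,v_1,\dots,v_k)$ produce a repeated vertex. ∎

For $G:V^2\to\mathbb R$ and $\sigma\in V^2$, put
$$\square G(\sigma)=\mathbb E_{u,u'}\big|\mathbb E_v\,G(vu\sigma)\,G(vu'\sigma)\big|.$$
By Cauchy–Schwarz in $v$, for any functions $a_1,a_2=O(1)$ we have
$$\big|\mathbb E_{u,v}\,G(vu\sigma)a_1(u)a_2(v)\big|^2\ll\square G(\sigma).\tag{3}$$

**Lemma 2.4.** *Let $n^{-1/100}\le\eta\le1$, and let $G:V^2\to\mathbb R$ be a random function. Suppose that $\|G\|_\infty\ll\eta^{-2}$, that $\mathbb E\|G\|_2^2\ll1$, and that $\mathbb E\langle G,h\rangle^2\ll\eta^2\|h\|_2^2$ for every $h$. Then $\mathbb E\,\mathbb E_\sigma\square G(\sigma)\ll\eta^{1/4}$.*

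*Proof.* On functions on $V^4$ define the symmetric operator $(\mathcal P\Psi)(w)=\mathbb E_v\Psi(vw)$. Let $\Psi=G\otimes G$. Lemma 2.3 with $k=2$ gives
$$\mathbb E_\sigma\square G(\sigma)=\mathbb E_{\sigma,u,u'}|\mathcal P\Psi(u\sigma,u'\sigma)|\ll\|\mathcal P\Psi\|_2+\eta^{-4}/n.$$
Now take $\kappa$ from the case $k=4$, and put
$$J^2=\mathbb E_{w\in V^4,\,x\in V^2}\langle\kappa(w,(\cdot,x)),G\rangle^2.$$
Then $\mathbb EJ^2\ll\eta^2$. By Cauchy–Schwarz, $\|\kappa\Psi\|_2\le\|G\|_2J$. Therefore
$$\|\mathcal P\Psi\|_2^4\le\|\Psi\|_2^2\,\langle\Psi,\mathcal P^4\Psi\rangle\ll\|G\|_2^7J+\|G\|_2^4\,\eta^{-8}/n.$$
Taking fourth roots and applying Hölder's inequality, we get
$$\mathbb E\|\mathcal P\Psi\|_2\ll(\mathbb E\|G\|_2^2)^{7/8}(\mathbb EJ^2)^{1/8}+\eta^{-2}n^{-1/4}\ll\eta^{1/4}.\qquad∎$$

## 3. Small configurations (1 to 4 gadgets)

### 3.1. One gadget

Let $B\subseteq R\subseteq V(F)$. We say that $R$ is *generic over $B$* if
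$$\Delta(U)\ge\min\{\Delta(U\cap R)+1,\ \Delta(F)\}\quad\text{whenever }B\subseteq U\not\subseteq R.\tag{4}$$
In this case, a set $X$ with $B\subseteq X\subseteq R$ and $\Delta(X)<\Delta(F)$ is closed in $F$ as soon as it is closed in $F[R]$.

A *cherry* consists of two edges sharing one vertex. Every subset of a cherry has deficiency at most 4.

A *gadget* is a common hypergraph $A$, together with a set $\Lambda$ generic over $\emptyset$, such that

- $d=\Delta(A)$ is a multiple of 4 and $d\ge100$;
- $A[\Lambda]$ is the disjoint union of two cherries and $3d/2$ isolated vertices.

By (4), gadgets are positive.

**Proposition 3.1.** *There is a gadget $A_0$ with $\Delta(A_0)=1364$ and $2^{682}\le e(A_0)\le C_0$, in which at least $99\%$ of the edges are pendant.*

*Proof.* Let $m=682$. Form $K$ from the graph $K_{341,341}$ by adding a new vertex, called a *leaf*, to each edge. The pairs covered by $H$ between two of its classes form a graph with $n^{2-o(1)}$ edges. By convexity this graph has $n^{m-o(1)}$ homomorphic copies of $K_{341,341}$. By linearity, all but $O(n^{m-1})$ of them give embeddings of $K$. So $K$ is common.

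Let $x_1,\dots,x_m$ be the leaves on a Hamilton cycle of $K_{341,341}$. Define $K^{(j)}$ by taking two versions of each of $x_1,\dots,x_j$ and one version of each other $x_i$. Call these vertices *terminals*. For each choice of versions, place a copy of $K$ on the chosen terminals. The copies are otherwise disjoint, so $\Delta(K^{(j)})=m+j$.

If $Q$ is the set of terminals in $U$, then
$$\Delta(U)=|Q|+\sum_\omega(c_\omega+p_\omega),$$
where $\omega$ runs over the copies of $K$. Here $p_\omega$ counts the non-terminal leaves of the copy that lie in $U$ but whose edge does not. The term $c_\omega$ is the number of graph vertices of the copy in $U$, minus the number of its cycle edges whose triples lie in $U$.

Call a copy *full* if $Q$ contains all its terminals. We always have $c_\omega\ge0$. If the copy is not full, then $c_\omega$ counts the components of a forest. In that case $c_\omega+p_\omega\ge1$ whenever $U$ contains a non-terminal vertex of the copy.

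It follows that the terminals other than $x_{j+1}$ form a hyperplane of $K^{(j)}$. By Lemma 2.2 and induction, $A_0=K^{(m)}$ is common. It has $2^{682}\cdot341^2$ edges, and a proportion $1-2/341$ of them are pendant.

Let $\Omega\subseteq\{0,1\}^m$ be the image of $\mathbb F_2^{11}$ under $m$ distinct nonzero linear forms that span the dual space. Then $|\Omega|=2048=3m+2$. In $3m$ of the copies $\omega\in\Omega$, let $L_\omega$ be a single graph vertex. In the other two, let $L_\omega$ be a cherry whose three graph vertices are at pairwise distance more than 8 along the Hamilton cycle. Put $\Lambda=\bigcup L_\omega$. We check (4) for $U\not\subseteq\Lambda$.

- If $Q=\emptyset$, then $\Delta(U)$ counts the graph vertices in $U$ and the leaves in $U$ whose edge is not in $U$. A vertex of $U\setminus\Lambda$ is either counted itself, or is a leaf whose edge has a graph vertex in $U\setminus\Lambda$. So $\Delta(U)>\Delta(U\cap\Lambda)$.
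- If $1\le|Q|\le8$, then the graph vertices of $U\cap L_\omega$ lie in different components of the forest. So $\Delta(U)\ge|Q|+\Delta(U\cap\Lambda)$.
- If $8<|Q|<2m$, then $\Delta(U)-\Delta(U\cap\Lambda)\ge|Q|-8-h$, where $h$ is the number of full copies in $\Omega$. This is positive if $h=0$. If $h>0$, then either $|Q|=1363$ and $h=1024$, or $|Q|\ge682$ and $h\le512$, so it is positive again.
- If $|Q|=2m$, then $\Delta(U)\ge\Delta(A_0)$. ∎

### 3.2. Two gadgets

Until the end of Section 4, we fix a gadget $(A,\Lambda)$ such that
$$d=\Delta(A)\le D-2,\qquad 1000d\le e(A)\le\ell/80,\qquad\text{at least }90\%\text{ of its edges are pendant}.\tag{5}$$
We will apply Lemma 2.1 to positive hypergraphs of deficiency at most $d+2$, made of at most four copies of $A$ that overlap only inside their copies of $\Lambda$. Since $|\Lambda|\le2d$, all of these are tame.

Choose one cherry of $\Lambda$, with edges $\{v,s_1,\tau_1\}$ and $\{v,s_2,\tau_2\}$. Among the isolated vertices of $A[\Lambda]$, choose disjointly a set $Y$ of size $d-4$, two vertices $w,w'$ and two pairs $P,S$. All these choices together form the *used* part of $\Lambda$. The other cherry and the remaining $d/2-2$ isolated vertices are *spare*.

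Let $M$ consist of two copies $A',A''$ of $A$, glued along the hyperplane $Y\cup\{w,\tau_1,\tau_2\}$. Both copies are closed in $M$. The vertices of $A'$ keep their names. The copies of $v,s_1,s_2,P,S$ in $A''$ are called $u,z,r,P'',S''$, respectively. Put
$$B_0=Y\cup\{w'\},\qquad B=B_0\cup\{z\},\qquad b=|B|=d-2.$$
Thus $\Delta(A')=|B_0|+3$ and $\Delta(M)=b+3$.

The union $R$ of the two copies of $\Lambda$ is generic over $B$ in $M$. Indeed, let $B\subseteq U\not\subseteq R$. If $\Delta(U\cap A')\ge d$, then (1) gives $\Delta(U)\ge\Delta(U\cup A')\ge d+1$, because $z\notin A'$. The same holds for $A''$, because $w'\notin A''$. In the remaining case, (2) and the genericity of $\Lambda$ give $\Delta(U)\ge\Delta(U\cap R)+1$.

The two used cherries form a component of $M[R]$ with the four edges
$$\{z,u,\tau_1\},\quad\{r,u,\tau_2\},\quad\{s_1,v,\tau_1\},\quad\{s_2,v,\tau_2\}.\tag{6}$$
By inspection of this component and by (4), $B$ is closed in $M$, and the following sets are hyperplanes of $M$:
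$$I_1=B\cup\{r,u,\tau_1,\tau_2\},\qquad I_2=B\cup\{r,v\},\qquad I_3=B\cup S'',$$
$$I_4=B\cup\{s_1,s_2\},\qquad W=B\cup P''.$$
Also, $B$ together with the eight vertices of (6) is spanning in $M$. Similarly,
$$I_0=B_0\cup\{s_1,s_2\}\quad\text{and}\quad W_0=B_0\cup P$$
are hyperplanes of $A'$.

### 3.3. Four gadgets

**Lemma 3.2.** *Let $I,J,J'$ be hyperplanes of $M$ lying between $B$ and $R$, with $J,J'\not\subseteq I$. Suppose that one of $I,J'$ consists of $B$ and two isolated vertices of $M[R]$ that lie outside the other. Glue two copies of $M$ along $I$. Then $J$ in the first copy and $J'$ in the second together form a spanning set.*

*The same holds with $(A',\Lambda,B_0)$ in place of $(M,R,B)$.*

*Proof.* Write $\delta=\Delta-|B|$. Let $U$ contain the two sets, let $U_1,U_2$ be its parts in the two copies, and put $i=\delta(U\cap I)$. By (2) we must show that $\delta(U_1)+\delta(U_2)-i\ge4$.

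If $i\ge2$, then by (1) we may assume that $I\subseteq U$. Both $U_1$ and $U_2$ then contain $I$ properly, and the sum is at least $3+3-2$.

Now let $i\le1$. We have $\delta(U_1)\ge\delta(J)=2$, so it suffices to show that $\delta(U_2)\ge i+2$. If $U_2\not\subseteq R$, then (4) gives $\delta(U_2)\ge3$. So suppose that $U_2\subseteq R$. If the isolated pair belongs to $J'$, it contributes 2, and the rest of $U_2$ contributes at least $i$ since $I$ is strong. If the pair belongs to $I$, it contributes $i$, and the rest contains $J'$ and so contributes at least 2.

The proof for $A'$ is identical. ∎

## 4. Large configurations (18 gadgets)

For $i=1,2,3$, glue a new copy $M_i$ of $M$ to $M$ along $I_i$. Also glue a new copy $M_4$ of $A'$ to $M$ along $I_0$. Call the result $\Phi$. It consists of 9 copies of $A$, and $\Delta(\Phi)=b+7$.

Let $W_i$ be the copy of $W$ in $M_i$ for $i\le 3$, and let $W_4$ be the copy of $W_0$ in $M_4$. Their union has $b+8$ vertices and contains no edge. Let $F$ consist of $\Phi$ and a second copy $\Phi^*$, glued along this union. The only edges shared between copies of $A$ are the cherries in $I_1$ and $I_1^*$. Hence
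$$\Delta(F)=b+6=d+4,\qquad e(F)=18e(A)-4.$$

**Theorem 4.1.** *With a suitable generic set, $F$ is a gadget.*

We show that $F$ is common in Sections 4.1–4.4, and we find the generic set in Section 4.5.

### 4.1. Four matrices

First we show that $\Phi$ is common. Fix $0<\gamma<1$. For each $i\le3$, discard the embeddings of $M$ whose restriction to $I_i$ has fewer than $n^{1-\gamma}$ extensions to $M$. By linearity $I_i$ has at most $n^{b+2}$ images, so this discards $O(n^{b+3-\gamma})$ embeddings.

Discard also the embeddings whose restriction to $I_0$ has fewer than $n^{1-\gamma}$ extensions to $A'$. Since $|I_0|=b+1$ and $A'$ is a hyperplane of $M$, the same bound applies. By Lemma 2.2, $n^{b+3-o(1)}$ embeddings of $M$ remain. Each extends greedily to $\Omega(n^{4-4\gamma})$ embeddings of $\Phi$. As $\gamma$ was arbitrary, $\Phi$ is common.

By averaging, there is a partition of $V$ into classes indexed by $V(\Phi)$ that is respected by $n^{b+7-o(1)}$ embeddings of $\Phi$. From now on, all embeddings of subgraphs of $\Phi$ are required to respect this partition.

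Fix a map $\beta:B\to V$. The letters $g,g'$ range over the $O(n^3)$ embeddings of $M$ that extend $\beta$. Let $x_1(g),x_2(g),x_3(g),x_4(g)\in V^2$ be the images of
$$(r,u),\qquad(r,v),\qquad S'',\qquad(s_1,s_2).$$
Together with $\beta$, the pair $x_i(g)$ determines the image of $I_i$. Lemmas 2.1 and 3.2 give the following fact.

> **(∗)** Let $(j,i)$ be $(1,3)$, $(2,3)$ or $(3,4)$. After omitting $O(n^3)$ of the pairs $(g_1,g_2)$ with $x_j(g_1)=x_j(g_2)$, each value of $(x_i(g_1),x_i(g_2))\in V^4$ comes from $O(1)$ of the remaining such pairs.

The omitted pairs are those that meet outside $I_j$.

For $x,p\in V^2$, let $N_i(x,p)$ count the embeddings of $M_i$ that agree with $\beta$, send the $i$-th pair above to $x$, and send $W_i\setminus B$ to $p$. Define
$$T_i(x,y)=\sum_pN_i(x,p)N_i(y,p),\qquad t_i(x)=\frac1n\sum_pN_i(x,p)=O(1).$$
By Cauchy–Schwarz in $p$, the matrix $T_i-t_i\otimes t_i$ is positive semidefinite.

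The entries of $T_i$ count pairs of embeddings of $M_i$ that agree on $W_i$. Let $T_i^\circ$ count only those pairs that agree nowhere else. By Lemmas 2.1 and 3.2, the entries of $T_i^\circ$ are $O(1)$. The difference $T_i-T_i^\circ$ is symmetric and nonnegative, with row sums $O(n)$. So its norm as an operator on $L^2(V^2)$ is $O(1/n)$.

Since $M_4$ does not contain $z$, neither $T_4^\circ$ nor $t_4$ depends on $\beta(z)$. This will be essential in Lemma 4.3.

For any four matrices put
$$Z_\beta(Q_1,Q_2,Q_3,Q_4)=n^{-6}\sum_{g,g'}\prod_{i=1}^4Q_i\big(x_i(g),x_i(g')\big).$$
As $B$ is closed, Lemma 2.1 shows that only $O(n^5)$ pairs $g,g'$ agree at a vertex outside $B$. For every other pair, the product of the $T_i^\circ$ counts embeddings of $F$, because vertices in different classes cannot coincide. So $F$ is common once we prove that
$$\mathbb E_\beta Z_\beta(T_1^\circ,T_2^\circ,T_3^\circ,T_4^\circ)\ge n^{-o(1)}.\tag{7}$$

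### 4.2. Low rank approximations

Let $i\in\{3,4\}$ and $n^{-1/100}\le\eta=\eta_i\le1$. The symmetric matrix $\Theta=T_i^\circ-t_i\otimes t_i$ has bounded entries, and all its eigenvalues are at least $-O(1/n)$. Write $\Theta=\sum_\alpha\lambda_\alpha\,\varphi_\alpha\otimes\varphi_\alpha$ with the $\varphi_\alpha$ orthonormal, and put
$$\widetilde T_i=t_i\otimes t_i+\sum_{\lambda_\alpha>\eta}\lambda_\alpha\,\varphi_\alpha\otimes\varphi_\alpha,\qquad E_i=T_i^\circ-\widetilde T_i.$$
For every $x$ we have $\sum_\alpha\lambda_\alpha^2\varphi_\alpha(x)^2=\mathbb E_y\Theta(x,y)^2\ll1$. This has the following consequences.

- The entries of $\widetilde T_i$ and $E_i$ are $O(1/\eta)$.
- $\widetilde T_i$ is a sum of $O(\eta^{-2})$ matrices $\psi\otimes\psi$ with $\|\psi\|_\infty\ll\eta^{-1/2}$.
- The matrix $\Gamma(x,x')=\mathbb E_yE_i(x,y)E_i(x',y)$ is positive semidefinite, has entries $O(1)$, and has operator norm at most $\eta^2$.

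For $\omega=(y_1,y_2)\in V^2\times V^2$, let $G_\omega(x)=E_i(x,y_1)E_i(x,y_2)$. Then
$$\mathbb E_\omega G_\omega(x)G_\omega(x')=\Gamma(x,x')^2,\qquad\mathbb E_{x,x'}\Gamma(x,x')^2\le\|\Gamma\|\operatorname{tr}\Gamma\ll\eta^2.\tag{8}$$
The Schur product theorem says that entrywise products of positive semidefinite matrices are positive semidefinite. Applied to $\Gamma$ and $\eta^2\,\mathrm{Id}-\Gamma$, it shows that the entrywise square of $\Gamma$ has operator norm $O(\eta^2)$. So for uniformly random $\omega$, the function $G_\omega$ satisfies the hypotheses of Lemma 2.4.

### 4.3. The errors are small

Both estimates start in the same way. Suppose that
$$L=n^{-6}\sum_{g,g'}E_i\big(x_i(g),x_i(g')\big)\,a(g,g')\,c\big(g,x_j(g')\big),\qquad a,c=O(1).$$
Cauchy–Schwarz over the $O(n^5)$ values of $(g,x_j(g'))$ removes $c$:
$$L^2\ll n^{-7}\sum_g\sum_{x\in V^2}\Big(\sum_{g':\,x_j(g')=x}E_i\big(x_i(g),x_i(g')\big)\,a(g,g')\Big)^2.\tag{9}$$

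**Lemma 4.2.** *For every $\beta$, $\ |Z_\beta(T_1^\circ,T_2^\circ,E_3,\widetilde T_4)|\ll\eta_4^{-3}\eta_3^{1/2}$.*

*Proof.* Write $\eta=\eta_3$. After expanding $\widetilde T_4$, it suffices to show that $L=Z_\beta(T_1^\circ,T_2^\circ,E_3,\psi\otimes\psi)$ is $O(\eta^{1/2})$ whenever $|\psi|\le1$.

Apply (9) with $i=3$, $j=2$ and
$$a(g,g')=T_1^\circ\big(x_1(g),x_1(g')\big)\,\psi(x_4(g')).$$
This factor depends on $g$ only through $x_1(g)$. Expand the square and use (∗) for the two copies of $g'$. We obtain
$$L^2\ll\mathbb E_\omega S_\omega+\frac{1}{\eta^2n},\qquad\text{where }S_\omega=n^{-3}\sum_{x\in V^2}\Big|\sum_{g:\,x_1(g)=x}G_\omega(x_3(g))\Big|.$$
By Cauchy–Schwarz, (8) and a second use of (∗),
$$\mathbb E_\omega S_\omega^2\le n^{-4}\sum_{x_1(g_1)=x_1(g_2)}\Gamma\big(x_3(g_1),x_3(g_2)\big)^2\ll\eta^2+\frac1n.$$
Hence $L^2\ll\eta$. ∎

**Lemma 4.3.** *$\mathbb E_\beta|Z_\beta(T_1^\circ,T_2^\circ,T_3^\circ,E_4)|\ll\eta_4^{1/16}$.*

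*Proof.* Write $\eta=\eta_4$ and $L=Z_\beta(T_1^\circ,T_2^\circ,T_3^\circ,E_4)$. In this proof $z,r,u,v$ denote the images of these vertices under $g$. Apply (9) with $i=4$, $j=3$ and
$$a(g,g')=T_1^\circ\big((r,u),x_1(g')\big)\,T_2^\circ\big((r,v),x_2(g')\big).$$
By (6) we have $x_4(g)=vu(z,r)$. So the summand in (9) depends on $g$ only through $(r,u,v)$. Each such triple comes from $O(1)$ embeddings $g$, because $B$ and the vertices of (6) form a spanning set. The summands are squares, so we may replace the sum over $g$ by the sum over all $(r,u,v)\in V^3$.

Now expand the square. A pair $g_1',g_2'$ with $x_3(g_1')=x_3(g_2')$ contributes
$$n^{-4}\,\mathbb E_{r,u,v}\,G_\omega\big(vu(z,r)\big)\,a_1(r,u)\,a_2(r,v),$$
where $\omega=(x_4(g_1'),x_4(g_2'))$, and $a_1,a_2=O(1)$ depend on the pair. By (3) and (∗),
$$L^2\ll\mathbb E_\omega\mathbb E_r\big(\square G_\omega(z,r)\big)^{1/2}+\frac1{\eta^2n}.$$
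The functions $G_\omega$ depend only on the restriction of $\beta$ to $B_0$. Fix this restriction and average over $z$. Lemma 2.4 gives $\mathbb E_zL^2\ll\eta^{1/8}$, and the lemma follows. ∎

### 4.4. The main term

We now restore the degenerate pairs in the first two matrices. We claim that
$$Z_\beta(T_1-T_1^\circ,\,T_2,\,1,\,1)+Z_\beta(T_1,\,T_2-T_2^\circ,\,1,\,1)\ll1/n,\tag{10}$$
where $1$ denotes the all-ones matrix.

For the first term, there are $O(n^5)$ ways to choose $g$ together with its copies of $M_1$ and $M_2$. The second copy of $M_1$ agrees with the first on $W_1$ and at one more vertex, so it has $O(1)$ choices. It remains to choose $g'$ and its copy of $M_2$. These form an embedding of two copies of $M$ glued along $I_2$, in which the images of $I_1$ and $W_2$ are already known. By Lemmas 2.1 and 3.2 there are $O(1)$ choices. The second term is bounded in the same way, with the indices 1 and 2 exchanged.

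Put $\theta=n^{-1/10000}$, $\eta_4=\theta^{16}$ and $\eta_3=\theta^{98}$. Lemma 4.3, Lemma 4.2 and (10) give
$$\mathbb E_\beta\big|Z_\beta(T_1^\circ,T_2^\circ,T_3^\circ,T_4^\circ)-Z_\beta(T_1,T_2,\widetilde T_3,\widetilde T_4)\big|\ll\eta_4^{1/16}+\eta_4^{-3}\eta_3^{1/2}+\frac1{\eta_3\eta_4n}\ll\theta.$$
Each of $T_1,T_2,\widetilde T_3,\widetilde T_4$ is the sum of the corresponding $t_i\otimes t_i$ and a positive semidefinite matrix. Regard them as matrices indexed by $(g,g')$. The Schur product theorem gives
$$Z_\beta(T_1,T_2,\widetilde T_3,\widetilde T_4)\ge\Big(n^{-3}\sum_g\prod_{i=1}^4t_i(x_i(g))\Big)^2.$$
The average over $\beta$ of the expression in parentheses is $n^{-b-7}$ times the number of embeddings of $\Phi$, so it is at least $n^{-o(1)}$. Since $\theta$ is a fixed negative power of $n$, (7) follows. Thus $F$ is common.

### 4.5. A new generic set

We can also build $F$ from $M\cup M^*$, which is glued along $B$. To do so, attach each $M_i\cup M_i^*$ along $I_i\cup I_i^*$, or along $I_0\cup I_0^*$ if $i=4$. By Lemma 3.2 the attaching set is spanning in $M_i\cup M_i^*$. It has the same deficiency as $M_i\cup M_i^*$, so it is strong there. Hence $F$ is positive and $M\cup M^*$ is strong in $F$.

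Let $A^1,\dots,A^4$ be the four copies of $A$ in $M\cup M^*$. Each of them is strong in $F$, so a set containing one of them has deficiency at least $d$.

Suppose that a set $U$ contains three of them, say with $M\subseteq U$. Then $U\cap M^*$ contains $B$ and one of the two closed copies of $A$ in $M^*$. Neither copy contains $B$, so $\Delta(U\cap M^*)\ge d+1$. Therefore
$$\Delta(U)\ge2(d+1)-b=d+4.\tag{11}$$

In each $A^i$ choose a set $L_i$ made of components of the spare part, with at most $3d/8+2\le d/2-2$ isolated vertices. We can do this so that $\Lambda_F=\bigcup L_i$ consists of two cherries and $3(d+4)/2$ isolated vertices. Every subset of $L_i$ has deficiency at most $3d/8+6<d/2$.

To verify (4), let $U\not\subseteq\Lambda_F$. As long as some $A^i$ is not contained in the current set but meets it in a set of deficiency at least $d$, add $A^i$ to the set. By (1), the final set $U'$ satisfies $\Delta(U')\le\Delta(U)$. Let $k$ be the number of $A^i$ contained in $U'$. If $k\ge3$, we are done by (11).

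Otherwise, for each $A^i\not\subseteq U'$, delete from $U'$ all vertices of $A^i$ outside its used part. Call the remaining set $U''$. The deleted vertices of $A^i$ belong to no other copy of $A$. Since $\Delta(U'\cap A^i)<d$, property (4) in $A^i$ gives
$$\Delta(U)\ge\Delta(U'')+\sum_{i:\,A^i\not\subseteq U'}\Delta(U\cap L_i),$$
and the inequality is strict if some deleted vertex lies outside $\Lambda_F$.

If $k$ is 1 or 2, then $\Delta(U'')\ge d$. This exceeds the sum of $\Delta(U\cap L_i)$ over the $k$ copies contained in $U'$. If $k=0$, then either some deleted vertex lies outside $\Lambda_F$, or $U''$ is nonempty and $\Delta(U'')\ge1$. In all these cases $\Delta(U)\ge\Delta(U\cap\Lambda_F)+1$. This proves Theorem 4.1. ∎

## 5. Very large configurations ($\ell$ edges)

*Proof of Theorem 1.5.* Start from the gadget $A_0$ of Proposition 3.1. As long as $e_j=e(A_j)\le\ell/400$, apply Theorem 4.1 to $A_j$ to obtain a gadget $A_{j+1}$. Then
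$$d_j=\Delta(A_j)=1364+4j,\qquad e_j-1\ge18^j(e_0-1).$$
In particular, $j\le\log_{18}\ell$ and $d_j+400\le D$ throughout.

The copies of $A_j$ overlap only inside sets of size at most $2d_j$. So the proportion of pendant edges drops by at most $2d_j/e_j$ in each step, and these losses add up to less than $0.01$. Thus (5) holds at every step.

The last gadget $A_J$ satisfies $\ell/400<e_J\le\ell/20$, so it is tame. Let $m=\lceil\ell/e_J\rceil$, so that $20\le m\le400$. Any $d_J-1$ isolated vertices of its generic set form a hyperplane. By Lemma 2.2, $H$ contains $m$ copies of $A_J$ glued along this hyperplane.

Their union has deficiency less than $d_J+400\le D$. It has between $\ell$ and $\ell+e_J$ edges, and more than $e_J$ of them are pendant. Delete pendant edges, each with a vertex of degree one, until $\ell$ edges remain. The result is an $(\ell+D,\ell)$ configuration in $H$, a contradiction. ∎

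## 6. Summary

The table compares the general upper bounds for $f(n,\ell+D,\ell)$.

| Deficiency $D$ | Upper bound | Source |
|---|---|---|
| $3$ | $o(n^2)$ | conjectured in [1] |
| $4$ | $O(n^{2-\varepsilon})$ | conjectured in [5] |
| $\lfloor\log_2\ell\rfloor+2$ | $o(n^2)$ | [9] |
| $O(\log\ell/\log\log\ell)$ | $o(n^2)$ | [2] |
| $\lfloor\log_2\ell\rfloor+38$ | $O(n^{2-\varepsilon})$ | [7] |
| $0.96\log_2\ell+O(1)$ | $O(n^{2-\varepsilon})$ | Theorem 1.5 |

We have no reason to think that the constant $4/\log_218$ is best possible. The next step towards Conjecture 1.2 would be a power saving with deficiency $o(\log\ell)$, which we were unable to prove.
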